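\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\susp}{\Sigma\mkern-10.1mu/}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{example}[1][Example]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\RP{{\mathbb R \mathbb P}}
\newcommand{\dist}{\operatorname{dist}}

\title{The Lawson suspension theorem for totally real cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every totally real projective variety $X$ and every
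$r\geq 1$, the suspensions of totally real $r$-cycles form a strong
deformation retract of the group of totally real $(r+1)$-cycles on the
suspension of $X$. Teh had obtained a weak homotopy equivalence after
enlarging both groups. For $r=0$ the statement fails unless $X$ is finite.
We also show that for $r\geq 1$ the groups of totally real cycles and of
real cycles have the same homotopy groups up to bounded torsion, and the
same homotopy type if the complexification of $X$ is nonsingular. This
gives the homotopy type of all totally real cycle groups of $\RP^n$.
\end{abstract}

\section{Introduction}
A system of real homogeneous equations can be studied in two ways. One may
consider its complex solutions together with complex conjugation, or one may
consider only its solutions in $\RP^n$. Following Teh \cite{T1}, we use the
word \emph{real} for the first point of view and \emph{totally real} for
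the second. Each has its own cycles. If $X\subset\RP^n$ is a totally real
projective variety with complexification $X_{\C}$, the real $r$-cycles form
the group $Z_r(X_{\C})_{\R}$ of cycles fixed by conjugation. The totally
real $r$-cycles are the integral combinations of irreducible
$r$-dimensional subvarieties of $X$. Complexification embeds them in
$Z_r(X_{\C})_{\R}$ as a topological subgroup $RZ_r(X)$.

The homotopy theory of cycle groups begins with Lawson's theorem \cite{L}
(see also \cite{F}) that for a complex projective variety $Y$, passing to
the cone gives a homotopy equivalence
$$\susp_*:Z_r(Y)\longrightarrow Z_{r+1}(\susp Y).$$
Lam \cite{Lam} proved the corresponding theorem for real cycles on
projective space, and Lawson, Lima-Filho and Michelsohn \cite{LLM} used it
to determine the homotopy type of $Z_r(\P^n)_{\R}$. Versions for real
varieties underlie the reduced real Lawson homology of \cite{T2}.

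Totally real cycles are harder to handle, because they are not preserved by
limits or by hyperplane sections. A shrinking circle converges to a pair of
conjugate lines, and a real line may meet a circle in a pair of conjugate
points. For this reason Teh \cite{T1} enlarged the groups on both sides. He
replaced $RZ_{r+1}(\susp X)$ by its closure $\overline{RZ}_{r+1}(\susp X)$,
and $RZ_r(X)$ by a group $SZ_r(X)$ generated by hyperplane sections of
cycles in this closure. His main theorem states that
$$\susp_*:SZ_r(X)\longrightarrow\overline{RZ}_{r+1}(\susp X)$$
is a weak homotopy equivalence. To our knowledge this is the only
suspension theorem for totally real cycles in the literature. It leaves
open what happens for the groups $RZ_r(X)$ themselves, since a subgroup
need not have the homotopy groups of its closure. The same distinction
arises in Hu's recent study \cite{H} of the closure of the rationally
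trivial cycles.

In this paper we show that no enlargement is needed. Our main result,
Theorem \ref{main}, says that for every totally real projective variety
$X$, possibly singular or reducible, and every $r\geq 1$, the map
$$\susp_*:RZ_r(X)\longrightarrow RZ_{r+1}(\susp X)$$
is the inclusion of a strong deformation retract. In particular it is a
homotopy equivalence, and not only a weak one. The range of $r$ is exact:
for $r=0$ the map is a weak homotopy equivalence if and only if $X$ is
finite (Theorem \ref{zero}). We also identify Teh's groups $SZ_r(X)$ and
recover his theorem as a homotopy equivalence (Corollary \ref{enlarged}).

The method also compares totally real cycles with real cycles. For
$r\geq1$, the inclusion $RZ_r(X)\subset Z_r(X_{\C})_{\R}$ is a homotopy
equivalence when the singular locus of $X_{\C}$ has dimension less than
$r$. In general the kernel and cokernel of the induced map on homotopy
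groups are killed by an explicit integer (Theorem \ref{comparison}). Thus
$RZ_r(\RP^n)$ is an explicit product of Eilenberg--Mac Lane spaces. For a
torus of revolution the inclusion is not a weak homotopy equivalence, so
the main theorem cannot be obtained by replacing totally real cycles with
real ones.

The proof has two parts. First, a map whose values are limits of totally
real cycles of bounded degree can be perturbed into the totally real
cycles. Here we adapt the idea of Eilenberg and Wilder \cite{EW} on
uniformly locally connected dense subsets (see also \cite{Sa}); the
uniformity comes from translation in the group. Second, we combine the two
steps of Lawson's proof, \emph{holomorphic taffy} and \emph{magic fans},
into one family of operators. No single operator is defined on all cycles,
but we patch them to a deformation of the whole cycle group which acts on
each cycle by one of these operators. The first part is then applied to
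this deformation.

\section{Limits of totally real cycles}
Throughout, $\P^n$ is the complex projective space, $I=[0,1]$, and
$Re(V)=V\cap\RP^n$ for $V\subset\P^n$. A totally real projective variety
$X\subset\RP^n$ is the zero set of some real homogeneous polynomials, and
$X_{\C}$ is its Zariski closure in $\P^n$.

\begin{definition}
An irreducible subvariety $V\subset\P^n$ is \emph{totally real} if $Re(V)$
is Zariski dense in $V$. A cycle is totally real if all its components are.
We write $RZ_r(X)$ for the group of totally real $r$-cycles on $X_{\C}$
with the subspace topology of $Z_r(X_{\C})$, and $\overline{RZ}_r(X)$ for
its closure.
\end{definition}

This agrees with \cite[Section 2]{T1}. An irreducible $V$ is totally real
if and only if $\dim_{\R}Re(V)=\dim V$, and if and only if $V$ is invariant
under conjugation and has a nonsingular real point; see \cite{BCR}. The
irreducible components of $X_{\C}$ are totally real. So is the image of a
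totally real variety under a real morphism. The cone $\susp V$ is totally
real if and only if $V$ is, and $(\susp X)_{\C}=\susp X_{\C}$.

We recall the topology of $Z=Z_r(X_{\C})_{\R}$. Write a cycle as
$c=c^+-c^-$, where $c^{\pm}$ are effective without common component, and
put
$$\|c\|=\deg c^++\deg c^-,\qquad K_d=\{c\in Z : \|c\|\leq d\}.$$
Let $\mathscr P_d$ be the compact space of pairs $(a,b)$ of effective real
cycles with $\deg a+\deg b\leq d$, topologized by Chow forms. Then $K_d$ is
the Hausdorff quotient of $\mathscr P_d$ under $(a,b)\mapsto a-b$. The
groups $Z$ and the spaces $Z\times I$ carry the weak topologies defined by
the subsets $K_d$ and $K_d\times I$. The quotient map is injective over the
open set $K_d-K_{d-1}$, so $c\mapsto(c^+,c^-)$ is continuous there.

If a form $f$ vanishes identically on no component of $c$, we write
$c\bullet f$ for the intersection of $c$ with the divisor of $f$. We use
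the following standard continuity properties of effective cycles and forms
of fixed degrees \cite{L,F}. The cycle $a\bullet f$ is defined for an open
set of pairs $(a,f)$ and is continuous on this set. Push-forward by a
linear projection is continuous, and preserves degree, on cycles which miss
the center. Suspension is continuous and preserves degree, so $\susp_*$ is
a closed embedding of cycle groups which preserves $\|\cdot\|$.

\begin{definition}
For $H=RZ_r(X)$, let $H_d=H\cap K_d$, and let $\widehat H_d$ be the closure
of $H_d$ in $K_d$.
\end{definition}

Note that $\widehat H_d\pm\widehat H_e\subset\widehat H_{d+e}$. In general
$\widehat H_d$ is smaller than $\overline H\cap K_d$.

\begin{lemma}\label{triangulation}
The space $K_d$ has a finite triangulation in which $0$ is a vertex and
$H_d$ is a union of open simplices.
\end{lemma}

\begin{proof}
The space $\mathscr P_d$ is a compact semi-algebraic set, and the
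equivalence relation $a+b'=a'+b$ is closed and semi-algebraic. By
Brumfiel's theorem \cite{Br}, the quotient by such a relation is a compact
semi-algebraic set and the quotient map is semi-algebraic. The irreducible
subvarieties of a given degree form a Zariski open subset of the Chow
variety. Among them, the condition $\dim_{\R}Re(V)=r$ is semi-algebraic,
being a condition on the dimension of the fibers of a semi-algebraic
family. Taking images under addition and subtraction, we see that $H_d$ is
semi-algebraic. Now apply the triangulation theorem
\cite[Theorem 9.2.1]{BCR}.
\end{proof}

Fix such a triangulation for each $d$; no compatibility between them is
required. For $c$ in the closed star of $0$ and $s\in I$, let $s*c$ be the
point at parameter $s$ on the segment from $0$ to $c$. If $c$ belongs to
$H$ and to the open star of $0$, then $s*c\in H$ for all $s$. The set
$\widehat H_d$ is a subcomplex. We denote by $N_d$ the closed star of $0$
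in $\widehat H_d$. It is a neighborhood of $0$ in $\widehat H_d$, and a
compact polyhedron contracted by $*$.

The next two lemmas produce elements of the sets $\widehat H_d$. They use
Bertini's theorem in the following form \cite[\S 6]{J}: if an irreducible
variety is immersed in a projective space, its intersection with a general
linear subspace is irreducible, provided that the expected dimension is
positive.

\begin{lemma}\label{divisor}
Let $W\subset\P^N$ be totally real and irreducible with $\dim W\geq2$, and
let $\pi$ be the projection from a real point $o$. Let $f$ be a real form
of degree $e$ which vanishes neither at $o$ nor identically on $W$. Then
$\pi_*(W\bullet f)$ is a limit of totally real cycles $c_i$ supported in
$\pi(W-\{o\})$ with $\|c_i\|\leq(e+2)\deg W$.
\end{lemma}

\begin{proof}
Let $\Omega_k$ be the set of real forms $g$ of degree $k$ such that
$g(o)\neq0$ and $g|_W$ vanishes with nonzero differential at some
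nonsingular real point of $W$. It is open by the implicit function theorem.
Choose a nonsingular real point $p\neq o$ of $W$ with $f(p)\neq0$, and a
general real linear form $\ell$ vanishing at $p$. Then $\ell\in\Omega_1$
and $\ell f\in\Omega_{e+1}$.

For $g\in\Omega_k$ outside a proper algebraic subset, $W\cap\{g=0\}$ is
irreducible. It has a nonsingular real point, so it is totally real. Choose
sequences $g_i\to\ell f$ and $\ell_i\to\ell$ of such forms, and put
$c_i=\pi_*(W\bullet g_i)-\pi_*(W\bullet\ell_i)$.
\end{proof}

The second lemma uses linkage, a classical way of moving cycles; see
\cite{B} for its use over $\R$.

\begin{lemma}\label{linkage}
Let $Y\subset\P^N$ be totally real and irreducible. Let $V_0\subset Y$ be
irreducible of dimension $r\geq1$, and let $m$ be the multiplicity of $Y$
along $V_0$. Let $V$ be the reduced cycle whose support is the union of
$V_0$ and its conjugate, and suppose $\deg V\leq d$. Then $mV$ is a limit
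of totally real cycles $c_i$ on $Y$ with $\|c_i\|\leq2(d+1)^N\deg Y$.
\end{lemma}

\begin{proof}
Put $k=\dim Y-r$. We may assume $k\geq1$. The forms of degree $d$ vanishing
on $V$ cut out $V$ as a set and generate its ideal at its nonsingular
points, as one sees from the cones over $V$ (compare \cite{Mu}). Hence the
space $\Lambda$ of forms of degree $d+1$ vanishing on $V$ defines an
immersion of $\P^N-V$ and generates the maximal ideal of
$\mathcal O_{Y,V_0}$. It is defined over $\R$. For $(f_1,\dots,f_k)$ in a
nonempty Zariski open subset of $\Lambda^k$ we have:
\begin{enumerate}
\item the common zero set of the $f_j$ in $Y-V$ is irreducible of dimension
$r$;
\item each component of $V$ has multiplicity $m$ in
$Y\bullet f_1\bullet\cdots\bullet f_k$.
\end{enumerate}
The first statement is Bertini's theorem. The second holds because $k$
general combinations of generators of the maximal ideal generate a
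reduction of it, which has the same Samuel multiplicity
\cite[Theorems 14.13 and 14.14]{Ma}.

Consider the real tuples which vanish, with independent differentials on
$Y$, at some nonsingular real point of $Y-V$. They form an open subset of
the real points of $\Lambda^k$, which is nonempty since $\Lambda$ defines
an immersion. So one of them satisfies 1 and 2, and for this tuple
$$Y\bullet f_1\bullet\cdots\bullet f_k=mV+V'$$
with $V'$ irreducible and totally real. Now approximate $(f_1,\dots,f_k)$
by general tuples $(g_1,\dots,g_k)$ of real forms of degree $d+1$, no
longer required to vanish on $V$. The cycle
$Y\bullet g_1\bullet\cdots\bullet g_k$ is irreducible, and it has a
nonsingular real point by the implicit function theorem. Thus
$Y\bullet g_1\bullet\cdots\bullet g_k-V'$ is totally real, and it converges
to $mV$.
\end{proof}

\section{Perturbation into totally real cycles}
We begin with an extension procedure which will be used twice.

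\begin{lemma}\label{local}
Let $P$ be a compact polyhedron of dimension $m$, let $L\subset P$ be
closed and nonempty, and let $\gamma:L\to E$ be a continuous map to a
metric space. Let $\mathcal S$ be a family of continuous maps to $E$ whose
domains form an open cover of $P-L$. Suppose that every sequence in $P-L$
converging to a point $p\in L$ has a subsequence $(p_i)$ such that
$\sigma_i(p_i)\to\gamma(p)$ for suitable $\sigma_i\in\mathcal S$.

Then there are an open cover $U_0,\dots,U_m$ of $P-L$ and continuous
extensions $\gamma_j:L\cup U_j\to E$ of $\gamma$ such that
$\gamma_j|_{U_j}$ agrees locally with members of $\mathcal S$.
\end{lemma}

\begin{proof}
For $p\in P-L$ choose a nearest point $p^*\in L$. Let $\epsilon(p)$ be the
infimum of $\dist(\sigma(p),\gamma(p^*))$ over all $\sigma\in\mathcal S$
defined at $p$. The hypothesis, the compactness of $L$ and the continuity
of $\gamma$ show that $\epsilon(p)\to0$ as $\dist(p,L)\to0$. Choose
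$\sigma_p\in\mathcal S$ and an open neighborhood $O_p$ of $p$, contained in
the ball of radius $\dist(p,L)/2$ about $p$, on which $\sigma_p$ is defined
and
$$\dist(\sigma_p(\cdot),\gamma(p^*))<\epsilon(p)+\dist(p,L).$$
Triangulate $P-L$ so finely that the star of each vertex lies in some
$O_p$. In the barycentric subdivision, the open stars of the barycenters of
the $j$-simplices are pairwise disjoint. Let $U_j$ be their union. Each of
these stars lies in some $O_p$, and we define $\gamma_j$ on it to be
$\sigma_p$. If points $p_i'\in O_{p_i}$ converge to $p\in L$, then $p_i$
and $p_i^*$ also converge to $p$, so $\sigma_{p_i}(p_i')\to\gamma(p)$.
Hence $\gamma_j$ is continuous along $L$.
\end{proof}

Two continuous extensions $\gamma'$ and $\gamma''$ of $\gamma$, defined on
$L\cup U'$ and $L\cup U''$, can be \emph{patched} as follows. Suppose that
$\theta(u,v,s)$ is a continuous function, defined for $s\in I$ and for the
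pairs $(u,v)=(\gamma'(p),\gamma''(p))$, such that
\begin{equation}\label{theta}
\theta(u,v,0)=u,\qquad\theta(u,v,1)=v,\qquad\theta(u,u,s)=u.
\end{equation}
Choose a continuous $\lambda:U'\cup U''\to I$ which is $0$ near $U'-U''$
and $1$ near $U''-U'$. Take $\theta(\gamma',\gamma'',\lambda)$ on
$U'\cap U''$, and take $\gamma'$ or $\gamma''$ elsewhere. This is a
continuous extension of $\gamma$ to $L\cup U'\cup U''$. Continuity along
$L$ follows from the last identity in (\ref{theta}) and the compactness of
$I$.

For the rest of this section $Z=Z_r(X_{\C})_{\R}$ and $H=RZ_r(X)$.

\begin{lemma}\label{push}
For every $d$ there are an integer $e$ and a continuous map
$h:\widehat H_d\times I\to\widehat H_e$ such that $h(c,0)=c$ and
$h(c,s)\in H$ for all $s>0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{local} to $P=\widehat H_d\times I$,
$L=\widehat H_d\times\{0\}$, $E=K_d$ and $\gamma(c,0)=c$, with $\mathcal S$
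the family of constant maps with values in $H_d$. The hypothesis holds
because $H_d$ is dense in $\widehat H_d$. We obtain extensions
$\gamma_0,\dots,\gamma_m$ which take values in $H_d$ outside $L$.

Suppose that $\gamma'$ and $\gamma''$ are two extensions which take values
in $H_k$ outside $L$. Their difference is continuous and vanishes on $L$.
After replacing $P$ by $\widehat H_d\times[0,s_0]$ for a small $s_0>0$, we
may assume that it takes values in the open star of $0$ in $K_{2k}$. Patch
them by
$$\theta(u,v,s)=u+s*(v-u).$$
The result takes values in $H_{3k}$ outside $L$. After $m$ such steps and a
rescaling of the interval we obtain $h$, with $e=3^md$.
\end{proof}

\begin{definition}
Let $T$ be a space with the weak topology defined by compact metrizable
subspaces $T_0\subset T_1\subset\cdots$, and let $S\subset T$ be any
subset. A continuous map $F:T\to Z$ is \emph{$H$-controlled on $S$} if for
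every $d$ there is an $e$ with $F(S\cap T_d)\subset\widehat H_e$.
\end{definition}

In the applications $T$ is a cycle group filtered by the $K_d$, or its
product with $I$ filtered by the $K_d\times I$.

\begin{proposition}\label{correction}
Let $F:T\to Z$ be $H$-controlled on $S$, and let $C\subset T$ be a closed
subset with $F(S\cap C)\subset H$. Then $F$ is homotopic relative to $C$ to
a map $F':T\to Z$ with $F'(S)\subset H$. The homotopy can be chosen to be
$H$-controlled on $S\times I$.
\end{proposition}

\begin{proof}
Put $T_{-1}=\emptyset$ and $F^{-1}=F$. We construct continuous maps
$\epsilon_d:T\to N_{k(d)}$, vanishing on $C\cup T_{d-1}$, such that
$F^d=F+\epsilon_0+\cdots+\epsilon_d$ maps $S\cap T_d$ into $H$.

Suppose that $F^{d-1}$ has been constructed. It is $H$-controlled on $S$,
so it maps the closure $S_d$ of $S\cap T_d$ into some $\widehat H_j$. Let
$h:\widehat H_j\times I\to\widehat H_e$ be given by Lemma \ref{push}, and
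put $k(d)=j+e$. After rescaling $s$ we may assume that
$h(c,s)-c\in N_{k(d)}$ for all $(c,s)$. Choose a continuous function
$\tau:T_d\to I$ whose zero set is $(C\cap T_d)\cup T_{d-1}$. Set
$$\epsilon_d(p)=h(F^{d-1}(p),\tau(p))-F^{d-1}(p)\quad\mbox{for }p\in S_d,$$
and $\epsilon_d=0$ on $C\cup T_{d-1}$. This defines a continuous map on a
closed subset of the normal space $T$. The target $N_{k(d)}$ is a
contractible compact polyhedron, hence a retract of a cube, so the map
extends to $T$ by Tietze's theorem. Let $p\in S\cap T_d$. If $\tau(p)>0$,
then $F^d(p)\in H$ by the choice of $h$. If $\tau(p)=0$, then $F^d(p)\in H$
by the hypothesis on $C$ or by induction.

Now consider the homotopy $F+\sum_d s*\epsilon_d$ for $s\in I$. On
$T_d\times I$ only the terms of index at most $d$ are nonzero. So the
homotopy is continuous and $H$-controlled on $S\times I$, and its final map
$F'$ agrees with $F^d$ on $T_d$.
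\end{proof}

\section{Holomorphic taffy and magic fans by monic forms}
In this section $r\geq0$, and we put
$$Z=Z_{r+1}(\susp X_{\C})_{\R},\qquad Z'=\susp_*Z_r(X_{\C})_{\R}\subset Z.$$
Use coordinates $(z:x)$ on $\P^{n+1}$, where $x=(x_0,\dots,x_n)$. The
vertex of $\susp X_{\C}$ is $x_\infty=(1:0)$, and $\P^n=\{z=0\}$. Let
$\pi(z:x)=x$ be the projection from $x_\infty$. Use coordinates $(y:z:x)$
on $\P^{n+2}$. For $c\in Z$, let $\susp c$ be the cone over $c$ with vertex
$(1:0:0)$. Let $q(y:z:x)=(y:x)$ be the projection from $(0:1:0)$ to
$\P^{n+1}$.

\begin{definition}
A \emph{monic form} is a real homogeneous polynomial $f(y,z,x)$ with
$f(0,1,0)=1$. It is \emph{proper on} $c\in Z$ if it vanishes identically on
no component of $\susp c$. In that case we put
$$\Phi_f(c)=q_*(\susp c\bullet f)\in Z.$$
\end{definition}

Up to a change of coordinates, these are the operators in the magic fans of
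\cite{L,F}. The cycle $\Phi_f(c)$ is additive in $c$, it depends only on
the restriction of $f$ to the support of $\susp c$, and
$\Phi_{fg}=\Phi_f+\Phi_g$. If $c$ is effective, then $\Phi_f(c)$ is
effective of degree $\deg f\cdot\deg c$ and is continuous in $(c,f)$. We
note three special cases.
\begin{enumerate}
\item $\Phi_{z-y}$ is the identity.
\item If $f$ does not involve $y$, then
$\Phi_f(c)=\susp_*\pi_*(c\bullet f)\in Z'$.
\item If $c\in Z'$, every monic form $f$ is proper on $c$, and
$\Phi_f(c)=(\deg f)c$.
\end{enumerate}
For the last statement, let $V$ be an irreducible cone with vertex
$x_\infty$. Then $\susp V$ contains $(0:1:0)$, and $\Phi_f(V)$ is supported
on $V$, so it is determined by its degree.

For monic forms $f$ and $g$, define
$$(g\circ f)(y,z,x)=\prod_jf(w_j,z,x),$$
where the $w_j$ are the roots of $g(y,w,x)$ as a polynomial in $w$, counted
with multiplicity. This is a monic form of degree $\deg f\cdot\deg g$, and
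it depends continuously on $f$ and $g$. It does not involve $y$ if one of
$f$ and $g$ does not.

\begin{lemma}\label{composition}
Let $a\in Z$ be effective. If $f$ is proper on $a$ and $g$ is proper on
$\Phi_f(a)$, then $g\circ f$ is proper on $a$ and
$\Phi_{g\circ f}(a)=\Phi_g(\Phi_f(a))$.
\end{lemma}

\begin{proof}
In $\P^{n+3}$ with coordinates $(y:w:z:x)$, let $J$ be the double cone over
$a$ in which $y$ and $w$ are free. Consider
$$\Gamma=J\bullet f(w,z,x)\bullet g(y,w,x).$$
The projection which forgets $z$ is finite on $\{f=0\}$ and sends
$J\bullet f$ to $\susp\Phi_f(a)$. So the intersection defining $\Gamma$ is
proper, and by the projection formula $\Gamma$ is sent to
$\susp\Phi_f(a)\bullet g$. Forgetting $w$ as well, we get
$\Phi_g(\Phi_f(a))$.

We can also intersect with $g$ first. The projection which forgets $w$
makes $J\cap\{g=0\}$ finite and flat over $\susp a$, and the norm of $f$
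under this map is $g\circ f$. Since the intersection with $f$ is proper,
this norm vanishes on no component of $\susp a$, and $\Gamma$ is sent to
$\susp a\bullet(g\circ f)$ by \cite[Proposition 1.4]{Fu}. Forgetting $z$ as
well, we get $\Phi_{g\circ f}(a)$.
\end{proof}

\begin{definition}
A \emph{fan of degree $e$} is a pair of continuous paths
$(f_t,f'_t)_{t\in I}$ of monic forms of degrees $e+1$ and $e$ such that
$f_0=(z-y)f'_0$ and such that $f_1$ and $f'_1$ do not involve $y$. It is
proper on $c$ if all $f_t$ and $f'_t$ are. Its \emph{track} on $c$ is then
the path
$$t\longmapsto\Phi_{f_t}(c)-\Phi_{f'_t}(c).$$
An \emph{$e$-track of $c$} is the track on $c$ of a fan of degree at most
$e$.
\end{definition}

An $e$-track of $c\in K_d$ is a path in $K_{(2e+1)d}$ from $c$ to a point
of $Z'$. It is constant if $c\in Z'$. We write $K_M^I$ for the space of
paths in $K_M$ with the topology of uniform convergence. The effective
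cycles of a given degree on which a fan is proper form an open set, and the
track depends continuously on the cycle in this set.

Lawson's holomorphic taffy is the track of the fan $(z-(1-t)y,\,1)$. This
fan is proper on every $c$ which meets $\P^n$ properly, and its track ends
at $\susp_*(c\bullet\P^n)$.

\begin{lemma}\label{generic}
For every $N$ there is a fan which is proper on all cycles in $K_N$.
\end{lemma}

\begin{proof}
The forms of degree $e$ in $(z,x)$ which vanish on a given irreducible
variety of positive dimension have codimension at least $e+1$. The
irreducible $(r+1)$-dimensional subvarieties of $\P^{n+1}$ of degree at
most $N$ form a family of finite dimension. So for large $e$ there are
monic forms $g(z,x)$ and $g'(z,x)$, of degrees $e+1$ and $e$, which vanish
on none of them. Put
$$g_t=(1-t)(z-y)^{e+1}+tg,\qquad g'_t=(1-t)(z-y)^e+tg'.$$
For $t<1$ these forms do not vanish at $(1:0:0)$, so they are proper on
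every cycle.
\end{proof}

A sequence in $K_d$ can converge to a cycle of smaller norm, because
components of its positive and negative parts may cancel in the limit. The
next lemma allows us to make a fan proper on these components.

\begin{lemma}\label{modify}
Let $d\geq1$ and $c\in K_d$, and let $w\in Z$ be effective of degree at
most $d$. Every $e$-track of $c$ is the track of a fan of degree at most
$e+2d$ which is proper on both $c$ and $w$.
\end{lemma}

\begin{proof}
Let the track be given by a fan $(f_t,f'_t)$ of degree $e_0\leq e$. List
the components of $w$ which are not components of $c$ as $W_1,\dots,W_d$,
with repetitions if necessary. If there are none, there is nothing to
prove.

The union of $x_\infty$ and the support of $c$ is cut out by real forms of
degree $d+1$, and it contains no $W_j$. So there is a real form
$\eta_0(z,x)$ of degree $d+1$ which vanishes on this union and on no $W_j$.
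Choose a real linear form $\ell(z,x)$ which vanishes on no $W_j$, and
points $p_j\in W_j$ where $\eta_0\ell\neq0$. Then $p_j\neq x_\infty$.
Choose complex linear forms $\lambda_j(z,x)$ which vanish at $p_j$, have
coefficient $1$ in $z$, and vanish on no component of $c$. Put
$$g=\prod_{j=1}^d\lambda_j\overline{\lambda_j},\qquad
\eta=\eta_0\,\ell^{\,e_0+d-1},$$
and define
$$\widetilde f_t=gf_t+\bigl((1-t)(z-y)+t\ell\bigr)\eta,\qquad
\widetilde f'_t=gf'_t+\eta.$$
These forms are monic because $\eta(x_\infty)=0$, and they form a fan of
degree $e_0+2d$. On the support of $\susp c$ they agree with $gf_t$ and
$gf'_t$. Hence the new fan is proper on $c$ and has the same track on $c$.
On the line $\susp p_j$ the form $g$ vanishes identically, while $\eta$ and
$(1-t)(z-y)+t\ell$ do not. Hence the new fan is proper on each $W_j$.
\end{proof}

\begin{lemma}\label{interpolate}
Given $d$ and $e$, put $M=(2e+1)d$. There are integers $e'$ and $M'$ and a
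continuous map
$$\theta:\{(u,v)\in K_M^I\times K_M^I: u(0)=v(0)\}\times I
\longrightarrow K_{M'}^I$$
satisfying (\ref{theta}), such that $\theta(u,v,s)$ is an $e'$-track of $c$
whenever $u$ and $v$ are $e$-tracks of a cycle $c\in K_d$.
\end{lemma}

\begin{proof}
Let $(g_t,g'_t)$ be a fan which is proper on $K_{2M}$, and put
$R_t=\Phi_{g_t}-\Phi_{g'_t}$. The map $(c,t)\mapsto R_t(c)$ is continuous
on $K_{2M}\times I$, since it is continuous on $\mathscr P_{2M}\times I$.
For $s\in I$ put $a=\min(2s,1)$ and $b=\min(2-2s,1)$, and define
$$\theta(u,v,s)(t)=u(t)+R_{tb}\bigl(v(ta)-u(ta)\bigr).$$
The identities (\ref{theta}) follow from $u(0)=v(0)$, $R_t(0)=0$ and
$R_0=\mathrm{id}$.

Let $u$ and $v$ be the tracks on $c$ of fans $(f_t,f'_t)$ and $(k_t,k'_t)$
of degree at most $e$. Put $\alpha_t=k_tf'_t$ and $\beta_t=k'_tf_t$. These
forms have the same degree, at most $2e+1$, and
$v(t)-u(t)=\Phi_{\alpha_t}(c)-\Phi_{\beta_t}(c)$. The effective cycles
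$\Phi_{\alpha_t}(c^\pm)$ and $\Phi_{\beta_t}(c^\pm)$ have degree at most
$M$. By Lemma \ref{composition}, the forms
$$f_t\cdot(g_{tb}\circ\alpha_{ta})\cdot(g'_{tb}\circ\beta_{ta}),\qquad
f'_t\cdot(g_{tb}\circ\beta_{ta})\cdot(g'_{tb}\circ\alpha_{ta})$$
are proper on $c$, and the difference of their operators applied to $c$ is
$\theta(u,v,s)(t)$. Their degrees differ by one and are bounded in terms of
$d$ and $e$. At $t=0$ their ratio is $z-y$, because $\alpha_0=\beta_0$. At
$t=1$ they do not involve $y$, because $a=1$ or $b=1$. So they form a fan.
\end{proof}

\begin{theorem}\label{fan}
There is a strong deformation retraction $F:Z\times I\to Z$ onto $Z'$ with
the following property: for every $d$ there is an $e$ such that
$F(c,\cdot)$ is an $e$-track of $c$ for all $c\in K_d$. Given one cycle
$c_0\in Z$ which meets $\P^n$ properly, we can choose $F$ so that
$F(c_0,1)=\susp_*(c_0\bullet\P^n)$.
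\end{theorem}

\begin{proof}
We define $\gamma(c)=F(c,\cdot)$ on $K_d$ by induction on $d$, starting
with the constant path on $K_0=\{0\}$. Let $d\geq1$. If $\|c_0\|\neq d$,
put $L=K_{d-1}$. If $\|c_0\|=d$, put $L=K_{d-1}\cup\{c_0\}$ and let
$\gamma(c_0)$ be the holomorphic taffy. In both cases $\gamma$ is
continuous on $L$, and for some $e$ it assigns an $e$-track to each
$c\in L$.

Put $e_1=e+2d$ and $E=K_{(2e_1+1)d}^I$. Each fan of degree at most $e_1$ is
proper on an open subset of $K_d-L$, and its track is a continuous map from
this subset to $E$. This is because $c^\pm$ depend continuously on
$c\in K_d-K_{d-1}$. Let $\mathcal S$ be the family of these maps. Their
domains cover $K_d-L$, by Lemma \ref{modify} applied to the zero cycle and
to $w=c^++c^-$.

We check the remaining hypothesis of Lemma \ref{local}. Suppose that
$c_i\in K_d-L$ converges to $c\in L$. After passing to a subsequence,
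$(c_i^+,c_i^-)$ converges in $\mathscr P_d$ to a pair $(a,b)$, and $a-b=c$.
By Lemma \ref{modify} with $w=a+b$, the path $\gamma(c)$ is the track of a
fan of degree at most $e_1$ which is proper on $a$ and $b$. This fan is
proper on $c_i$ for large $i$. Its tracks on $c_i$ converge to the
difference of its tracks on $a$ and $b$, which is $\gamma(c)$.

Lemma \ref{local} now gives finitely many partial extensions of $\gamma$,
whose domains cover $K_d$ and which assign to each cycle one of its
$e_1$-tracks. Patch them one at a time, using Lemma \ref{interpolate} with
the current degree bound. This extends $\gamma$ continuously to $K_d$, with
values which are tracks of bounded degree, and completes the induction.

The resulting map $F$ is continuous on each $K_d\times I$, hence on
$Z\times I$. Tracks of $c$ start at $c$, end in $Z'$, and are constant when
$c\in Z'$. So $F$ is a strong deformation retraction.
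\end{proof}

\section{The suspension theorem for totally real cycles}
We keep the notation $Z$, $Z'$ and $F$ of the last section, and write
$F_t=F(\cdot,t)$. Put
$$A=RZ_{r+1}(\susp X),\qquad B=\susp_*RZ_r(X)=A\cap Z'.$$
The results of Section 3 apply to $A\subset Z$ and, through $\susp_*$, to
$B\subset Z'$.

\begin{lemma}\label{controlled}
For $r\geq0$, the map $F$ is $A$-controlled on $A\times I$. For $r\geq1$,
the map $F_1:Z\to Z'$ is $B$-controlled on $A$.
\end{lemma}

\begin{proof}
Let $c\in A\cap K_d$. Then $F(c,t)=\Phi_f(c)-\Phi_{f'}(c)$, where $f$ and
$f'$ are proper on $c$ and have degree at most $e+1$, with $e$ depending
only on $d$. For each component $V$ of $c$, apply Lemma \ref{divisor} to
$W=\susp V$, which has dimension $r+2\geq2$, and to the projection $q$.
Since $q$ maps this variety into $\susp X_{\C}$, we get
$F(c,t)\in\widehat A_{2(e+3)d}$.

If $t=1$, then $f$ and $f'$ do not involve $y$, so
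$\Phi_f(V)=\susp_*\pi_*(V\bullet f)$, and similarly for $f'$. When $r\geq1$
we have $\dim V\geq2$. We can then apply Lemma \ref{divisor} to $W=V$ and
the projection $\pi$, and we get $F_1(c)\in\widehat B_{2(e+3)d}$.
\end{proof}

\begin{theorem}\label{main}
Let $X\subset\RP^n$ be a totally real projective variety and let $r\geq1$.
There is a strong deformation retraction of $Z_{r+1}(\susp X_{\C})_{\R}$
onto $\susp_*Z_r(X_{\C})_{\R}$ under which totally real cycles remain
totally real at all times. Consequently each of the maps
$$\susp_*:RZ_r(X)\longrightarrow RZ_{r+1}(\susp X),\qquad
\susp_*:\overline{RZ}_r(X)\longrightarrow\overline{RZ}_{r+1}(\susp X)$$
is the inclusion of a strong deformation retract, and hence a homotopy
equivalence.
\end{theorem}

\begin{proof}
Apply Proposition \ref{correction} to $F_1:Z\to Z'$, with $H=B$, $S=A$ and
$C=Z'$. This is allowed by Lemma \ref{controlled} and because $F_1$ is the
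identity on $A\cap Z'=B$. We obtain a homotopy in $Z'$, relative to $Z'$,
from $F_1$ to a retraction $\rho:Z\to Z'$ with $\rho(A)\subset B$. This
homotopy is $B$-controlled, and hence $A$-controlled, on $A\times I$.

Let $G:Z\times I\to Z$ be $F$ followed by this homotopy. It is a strong
deformation retraction onto $Z'$ which ends at $\rho$ and is $A$-controlled
on $A\times I$. Apply Proposition \ref{correction} to $G$, with
$$H=A,\qquad S=A\times I,\qquad C=(Z\times\{0,1\})\cup(Z'\times I).$$
We have $G(S\cap C)\subset A$, so we obtain a map $G':Z\times I\to Z$ which
agrees with $G$ on $C$ and satisfies $G'(A\times I)\subset A$. This is the
required deformation. Its restriction to $A\times I$ is a strong
deformation retraction of $A$ onto $B$. By continuity, its restriction to
$\overline A\times I$ is a strong deformation retraction of $\overline A$
onto $\overline B$.
\end{proof}

\section{Comparison with real cycles}
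\begin{definition}
Let $\mu_r(X)$ be the least common multiple of the multiplicities of $Y$
along $V$, where $Y$ runs over the irreducible components of $X_{\C}$ and
$V$ over the irreducible $r$-dimensional subvarieties of $Y$.
\end{definition}

Each multiplicity is at most $\deg Y$, so $\mu_r(X)$ is finite. It equals
$1$ if the singular locus of $X_{\C}$ has dimension less than $r$.

\begin{theorem}\label{comparison}
Let $r\geq1$ and $\mu=\mu_r(X)$, and let $i:RZ_r(X)\to Z_r(X_{\C})_{\R}$ be
the inclusion. Then $\overline{RZ}_r(X)$ contains $\mu Z_r(X_{\C})_{\R}$,
and there is a continuous map $\sigma:Z_r(X_{\C})_{\R}\to RZ_r(X)$ with
$\sigma(0)=0$ such that $i\sigma$ and $\sigma i$ are homotopic, relative to
$0$, to multiplication by $\mu$. In particular, $\mu$ kills the kernel and
cokernel of $i_*$ on all homotopy groups. If $\mu=1$, then $i$ is a
homotopy equivalence with dense image.
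\end{theorem}

\begin{proof}
Write $T=Z_r(X_{\C})_{\R}$ and $H=RZ_r(X)$. An element of $T$ of norm at
most $d$ is a sum of at most $d$ terms $\pm V$, with $V$ as in Lemma
\ref{linkage} and $\deg V\leq d$. So multiplication by $\mu$ is
$H$-controlled on all of $T$, which proves the first assertion. Proposition
\ref{correction} with $S=T$ and $C=\{0\}$ gives $\sigma$, together with a
homotopy $G$ from $\mu$ to $i\sigma$ which fixes $0$ and is $H$-controlled
on $T\times I$. Apply the proposition to $G$, with $S=H\times I$ and
$C=(T\times\{0,1\})\cup(\{0\}\times I)$. The resulting map restricts to a
homotopy in $H$ from $\mu$ to $\sigma i$.
\end{proof}

We now treat zero-cycles.

\begin{theorem}\label{zero}
For every totally real projective variety $X$, the inclusion
$RZ_1(\susp X)\subset Z_1(\susp X_{\C})_{\R}$ is a homotopy equivalence.
Hence $RZ_1(\susp X)$ is homotopy equivalent to $Z_0(X_{\C})_{\R}$. The map
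$\susp_*:RZ_0(X)\to RZ_1(\susp X)$ is a weak homotopy equivalence if and
only if $X$ is finite.
\end{theorem}

\begin{proof}
We use the notation of Section 5 with $r=0$. If $p\in X$, then
$\susp p\in A$. Let $p$ be a nonreal nonsingular point of a component $Y$
of $X_{\C}$. Lemma \ref{linkage}, applied to the line $\susp p$ on
$\susp Y$, gives $\susp p+\susp\overline p\in\widehat A_e$ with $e$
independent of $p$. Every nonreal point of $X_{\C}$ is a limit of such
points, and $\widehat A_e$ is closed, so the same holds for all nonreal
$p$. Therefore
\begin{equation}\label{cones}
Z'\cap K_d\subset\widehat A_{de}\qquad\mbox{for all }d.
\end{equation}
By (\ref{cones}) and Lemma \ref{controlled}, $F$ is $A$-controlled on
$S=(A\times I)\cup(Z\times\{1\})$. Proposition \ref{correction} with
$C=Z\times\{0\}$ gives a homotopy of $Z$ which starts at the identity,
preserves $A$, and ends with a map into $A$. Thus $A\subset Z$ is a
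homotopy equivalence. So is $Z'\subset Z$, by Theorem \ref{fan}.

It remains to decide when $RZ_0(X)\subset Z_0(X_{\C})_{\R}$ is a weak
homotopy equivalence. If $X$ is finite, the two groups are equal. Suppose
that $m=\dim X\geq1$. Triangulate $X_{\C}$ equivariantly, with $X$ and the
singular locus as subcomplexes. By the equivariant Dold--Thom theorem
\cite{LF}, the inclusion induces on homotopy groups the map on homology
given by
$$C_*(X;\Z)\subset C_*(X_{\C};\Z)^{\Z_2},$$
where the right side is the complex of conjugation-invariant simplicial
chains. The quotient complex is free, with one generator
$\tau+\overline\tau$ for each pair of conjugate simplices outside $X$. No
$2m$-simplex lies in $X$, and each $(2m-1)$-simplex is a face of exactly
two $2m$-simplices. So the sum of the generators in the top degree $2m$ is
a nonzero cycle modulo $2$. Hence the quotient complex is not acyclic, and
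the inclusion is not a weak homotopy equivalence.
\end{proof}

Teh's group $SZ_r(X)$ is generated by the cycles $c\bullet\P^n$, where $c$
is effective, meets $\P^n$ properly, and lies in the closure of the totally
real cycles on $\susp X$ which meet $\P^n$ properly. This closure is all of
$\overline{RZ}_{r+1}(\susp X)$, because a small general real shear
$z\mapsto z+\ell(x)$ moves any cycle to one meeting $\P^n$ properly. We
give $SZ_r(X)$ the subspace topology of $Z_r(X_{\C})$.

\begin{corollary}\label{enlarged}
We have $SZ_r(X)=\overline{RZ}_r(X)$ for $r\geq1$, and
$SZ_0(X)=Z_0(X_{\C})_{\R}$. For all $r\geq0$, the map
$\susp_*:SZ_r(X)\to\overline{RZ}_{r+1}(\susp X)$ is the inclusion of a
strong deformation retract.
\end{corollary}

\begin{proof}
By Lemma \ref{controlled} and continuity, every deformation $F$ given by
Theorem \ref{fan} preserves $\overline A$. So it is a strong deformation
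retraction of $\overline A$ onto $D=\overline A\cap Z'$. We have
$D=\overline B$ for $r\geq1$ by the second part of Lemma \ref{controlled},
and $D=Z'$ for $r=0$ by (\ref{cones}). It remains to show that
$D=\susp_*SZ_r(X)$.

If $c_0\in\overline A$ meets $\P^n$ properly, choose $F$ with
$F_1(c_0)=\susp_*(c_0\bullet\P^n)$. This cycle lies in $D$, so
$\susp_*SZ_r(X)\subset D$. Conversely, $D$ contains $\mu Z'$ for some
$\mu\geq1$, by Theorem \ref{comparison} when $r\geq1$. The identity
$c=(c+\mu c^-)-\mu c^-$ then shows that $D$ is generated by its effective
elements. Each of them is the suspension of its intersection with $\P^n$,
so it lies in $\susp_*SZ_r(X)$.
\end{proof}

The factor $\mu$ in Theorem \ref{comparison} cannot be omitted, even when
$X$ is a nonsingular real surface.

\begin{example}
Let $X\subset\RP^3$ be the torus of revolution
$$(3x_0^2+x_1^2+x_2^2+x_3^2)^2=16x_0^2(x_1^2+x_2^2).$$
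Then $RZ_1(X)$ is not dense in $Z_1(X_{\C})_{\R}$, and the inclusion is not
surjective on $\pi_0$.
\end{example}

\begin{proof}
The irreducible quartic $X_{\C}$ is singular along the conic
$Q=\{x_0=x_1^2+x_2^2+x_3^2=0\}$, which has no real point. It is the image
of the surface $Y\subset\P^4$ given by
$$4x_0u=3x_0^2+x_1^2+x_2^2+x_3^2,\qquad u^2=x_1^2+x_2^2$$
under the finite projection $\nu$ which forgets $u$. This projection is an
isomorphism over $X_{\C}-Q$. The preimage of $Q$ consists of the two
conjugate conics $u=\pm ix_3$, each mapped isomorphically onto $Q$. Hence
$\nu_*Z_1(Y)_{\R}$ is the subgroup of real cycles with even multiplicity
along $Q$. Each such cycle has a real lift of the same norm, so this
subgroup meets every $K_d$ in a compact set and is closed. It has index
two, so it is also open, and it contains $RZ_1(X)$.
\end{proof}

\begin{example}
For $1\leq r\leq n$, the group $RZ_r(\RP^n)$ is homotopy equivalent to
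$$\prod_{i=0}^{n-r}\prod_{j=0}^iK(I_{i,j},i+j),\qquad
I_{i,j}=\begin{cases}
0&\mbox{if $j$ is odd,}\\
\Z&\mbox{if $j$ is even and $j=i$,}\\
\Z_2&\mbox{if $j$ is even and $j<i$.}
\end{cases}$$
For the closure $\overline{RZ}_1(\RP^n)$ this was obtained, up to weak
homotopy equivalence, in \cite{T1}.
\end{example}

\begin{proof}
By Theorem \ref{comparison}, $RZ_r(\RP^n)$ is homotopy equivalent to
$Z_r(\P^n)_{\R}$. The latter has the stated homotopy type by
\cite[Theorem 3.3]{LLM}.
\end{proof}

\end{document}
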